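\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fI}{\mathfrak{i}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fh}{\mathfrak{h}_3}
\newcommand{\fsl}{\mathfrak{sl}(2,\R)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Homogeneous Lorentzian Ricci solitons]{The classification of four-dimensional homogeneous Lorentzian Ricci solitons}
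\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify four-dimensional locally homogeneous Lorentzian Ricci solitons, with no assumption on the soliton vector field or on the isotropy. Apart from symmetric spaces and plane waves, they form seventeen explicit families of left-invariant metrics. These include a two-parameter family of solitons which are neither algebraic nor left-invariant for any group structure. We deduce that every compact locally homogeneous Lorentzian Ricci soliton of dimension four is steady.
\end{abstract}
\maketitle

\section{Introduction}

The metrics which keep their shape under the Ricci flow are the \emph{Ricci solitons}, that is, the solutions of
\begin{equation}\label{eq:RS}
\mathcal{L}_Xg+\rho=\mu g ,
\end{equation}
where $\rho$ is the Ricci tensor, $X$ is a vector field and $\mu\in\R$. One speaks of shrinking, steady and expanding solitons when $\mu$ is positive, zero and negative, respectively. Even for a homogeneous metric, \eqref{eq:RS} is a differential equation, because $X$ need not be invariant.

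In Riemannian signature the homogeneous case is governed by Lauret's \emph{algebraic} Ricci solitons \cite{Lauret}, for which $\Ric-\mu\Id$ is a derivation. Jablonski proved that every homogeneous Ricci soliton is algebraic \cite{J1,J2}, and the low-dimensional ones are classified (see \cite{AL}).

In Lorentzian signature there are non-algebraic homogeneous solitons \cite{BO,BCGG,Wears}, and the four-dimensional problem has been treated under additional assumptions. Einstein metrics on Lie groups were studied in \cite{CZ1}. Calvaruso and Fino \cite{CF} considered spaces $G/K$ with non-trivial isotropy, taking $X$ in a complement of the isotropy algebra. Ferreiro-Subrido, Garc\'ia-R\'io and V\'azquez-Lorenzo \cite{FGV} determined the \emph{left-invariant} solitons on Lie groups, those for which $X$ is left-invariant. The closest work to ours is that of Garc\'ia-R\'io, Rodr\'iguez-Gigirey and V\'azquez-Lorenzo \cite{GRV}, who determined the algebraic solitons and obtained compact steady examples. For an arbitrary $X$, equation \eqref{eq:RS} has been studied in coordinates on particular spaces, such as the non-reductive ones \cite{CZ2}, Siklos waves \cite{Cal} and nilpotent groups \cite{BC}. See \cite{CPZ} for recent work on the same question in dimension three.

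Here we remove all these assumptions.
\begin{quote}
\emph{A four-dimensional locally homogeneous Lorentzian Ricci soliton is locally symmetric, a plane wave, or locally homothetic to one of the Lorentzian Lie groups listed in Section~\ref{se:summary}.}
\end{quote}
The algebraic and left-invariant solitons are only a part of the list. Among the others are a two-parameter family on almost Abelian groups, a curve of metrics on extensions of the Heisenberg group, and isolated shrinking solitons on $SU(2)\times\R$. The classification also shows that the compact examples of \cite{GRV} have no locally homogeneous shrinking or expanding counterparts.

The results are stated in Section~\ref{se:summary}. In Section~\ref{se:reduction} we deal with non-trivial isotropy and reduce the problem to one equation on four-dimensional Lie algebras. That equation is solved in Sections~\ref{se:R}--\ref{se:S}. As in \cite{GRV}, the cases are organized by the causal character of a distinguished ideal. We work with operator equations instead of polynomial systems in the structure constants, so that all calculations can be done by hand. The consequences are proved in Section~\ref{se:final}.

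\section{Summary of results}\label{se:summary}

Manifolds are connected. We write $B^*$ for the adjoint of an endomorphism, $B^s=\frac12(B+B^*)$, $|f|^2=\ip ff$ and $f\otimes f=\ip f\cdot f$. The scalar curvature is $\tau$. A \emph{null basis} $\{\ell,x,y,n\}$ is one whose non-zero products are $\ip\ell n=\ip xx=\ip yy=1$. Brackets which are not listed vanish.

\begin{theorem}\label{th:main}
A four-dimensional locally homogeneous Lorentzian manifold is locally a Ricci soliton if and only if it is locally homothetic to one of the following:
\begin{itemize}
\item[(i)] a space of constant curvature, a product $\Sigma_1(c)\times\Sigma_2(c)$ of surfaces of equal constant curvature, or a product $N^k(c)\times\R^{4-k}$ with $N^k(c)$ of constant curvature;
\item[(ii)] a homogeneous plane wave;
\item[(iii)] a simply connected Lie group with one of the left-invariant metrics {\rm(R.1)--(R.7), (H.1)--(H.3), (A.1), (A.2), (S.1)--(S.5)} below.
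\end{itemize}
In case {\rm(iii)} the soliton vector field is globally defined and generates a one-parameter group of automorphisms.
\end{theorem}

\subsection{Almost Abelian groups}
Here $V$ is a three-dimensional Abelian ideal. When $V$ is non-degenerate, $A$ denotes the adjoint action of a unit normal on $V$. We call $A$ \emph{triangular} if $V=\spn\{\ell,x,n\}$ and, in this basis,
\begin{equation}\label{eq:tri}
A=\ad_y|_V=\begin{pmatrix}d_1&a_1&a_3\\0&d_2&a_2\\0&0&d_3\end{pmatrix}.
\end{equation}
In that case we put $\alpha=d_1-d_2$ and $\beta=d_2-d_3$.
\begin{itemize}
\item[(R.1)] $V$ is non-degenerate and $[A,A^*]=0$.
\item[(R.2)] $A$ is triangular and $a_1=a_2=0$.
\item[(R.3)] $A$ is triangular and $2(\alpha^2+\beta^2)a_3=2(\beta-\alpha)a_1a_2-(\alpha+\beta)(a_1^2-a_2^2)$.
\item[(R.4)] $V=P\oplus\R e$ is Lorentzian, $P\perp e$, $|e|^2=\varepsilon=\pm1$, and $A=t\Id+A_0$ with
\[
A_0e=(1+r)v,\qquad A_0w=Tw+(1-r)\varepsilon\ip vw e\quad(w\in P).
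\]
Here $t\in\R$, $r=\pm\sqrt3$, $v\in P$, and $T$ is a trace-free self-adjoint endomorphism of $P$ with $\det T=4\varepsilon|v|^2$.
\item[(R.5)] $V=\spn\{\ell,x,y\}$, $[n,\ell]=x$, and the pair $([n,x],[n,y])$ is $(y,0)$, $(0,\ell)$, or $(c_1\ell+c_2x,\,c_3y)$ with $c_i\in\R$.
\item[(R.6)] $V$ has a basis with $Af_3=f_2$, $Af_2=f_1$, $Af_1=0$, whose Gram matrix is
\[
\diag(1,1,1),\qquad\diag(1,-1,1)\qquad\text{or}\qquad
\begin{pmatrix}1&0&0\\0&-1&\sqrt5\\0&\sqrt5&-4\end{pmatrix}.
\]
\item[(R.7)] Any Lorentzian inner product on $\fh\times\R$, where $\fh$ is the Heisenberg algebra.
\end{itemize}

\subsection{Extensions of the Heisenberg group}
The first two families have brackets
\[
\begin{aligned}
[\ell,n]&=\kappa x,& [y,\ell]&=(h+\nu)\ell+qn+ax,\\
[y,x]&=2hx,& [y,n]&=p\ell+(h-\nu)n+ax .
\end{aligned}
\]
\begin{itemize}
\item[(H.1)] $h\in\R$, $a=\nu=0$, $\kappa=1$ and $p=-q=\sqrt{3h^2+3/4}$.
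\item[(H.2)] For $k\in(-4-2\sqrt3,-2)\cup(-\frac6{11},-4+2\sqrt3)$ and $Q=11k^2-8k+12$,
\begin{gather*}
h=-1-\tfrac1k,\quad \Delta=\tfrac{36(1-12h^2)}{Q},\quad \nu=\tfrac12\sqrt{1-\Delta},\quad a=\sqrt{k\Delta/2},\\
p=-\tfrac k4(1+2\nu),\quad q=-\tfrac k4(1-2\nu),\quad
\kappa^2=-\tfrac{(k+2)(11k+6)(k^2+8k+4)}{k^2Q}.
\end{gather*}
\item[(H.3)] $[n,x]=\ell$, and $\ad_y$ is given by \eqref{eq:tri} with $a_1=a_2=0$, $d_1=d_2+d_3$ and $a_3(d_2+2d_3)=0$.
\end{itemize}

\subsection{The group $\operatorname{Aff}(\R)\times\operatorname{Aff}(\R)$}
There are two families.
\begin{itemize}
\item[(A.1)] $[x,\ell]=[y,n]=\ell$, \ $[x,n]=[y,\ell]=n$, \ $[x,y]=\sqrt2\,(\ell-n)$.
\item[(A.2)] $[y,x]=x$, \ $[y,\ell]=a\ell$, \ $[n,\ell]=\ell$, \ where $a\in\R$.
\end{itemize}

\subsection{The non-solvable groups}
Let $\fm$ be an oriented space of signature $(+++)$ or $(+--)$, with cross product $\ip{u\times v}w=\det(u,v,w)$. Let $\fg=\fm\oplus\R z$ be an orthogonal sum with $|z|^2=-1$, where $z$ is central and
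\begin{equation}\label{eq:Lf}
[u,v]=L(u\times v)+\ip f{u\times v}z\qquad(u,v\in\fm)
\end{equation}
for a vector $f\in\fm$ and an invertible self-adjoint $L$. In the second signature, the Lorentzian metric is the opposite of this inner product.
\begin{itemize}
\item[(S.1)] $f=0$ and $L-\Id$ is nilpotent.
\item[(S.2)] $f$ is null and $L=\Id+f\otimes f$.
\item[(S.3)] $|f|^2=4$ and $L=\Id+\frac14f\otimes f$.
\item[(S.4)] $\zeta$ is one of the three real roots of $9\zeta^3-44\zeta^2+44\zeta-12$, $d^2=\frac{\zeta(\zeta-1)}{\zeta-2}$, $L$ has eigenvalues $1+d$, $1-d$, $\zeta$, and $f=f_++f_-$ with
\[
Lf_\pm=(1\pm d)f_\pm,\qquad |f_\pm|^2=2(1-\zeta\pm d)(\zeta\pm2d).
\]
\item[(S.5)] The center is null and, in a null basis,
\[
[x,y]=y+\tfrac25\ell,\qquad[x,n]=-n-\tfrac{21}{250}\ell,\qquad[y,n]=x .
\]
\end{itemize}

\begin{remark}
The roots in (S.4) are approximately $0.483$, $0.757$ and $3.649$. The first gives an expanding soliton on $\widetilde{SL}(2,\R)\times\R$. The other two give shrinking solitons on $SU(2)\times\R$.
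\end{remark}

\begin{remark}
The families overlap for special values of the parameters, and we do not remove repetitions. The metrics (R.1), (R.7), (H.1) and the first two in (R.6) are algebraic solitons \cite{GRV,KT}. The metrics (A.1) and (A.2) are left-invariant solitons (see \cite{FGV} and \cite[\S9.1]{GRV}). The metrics (S.1) are products of a line with a space form or with a soliton from \cite{BCGG}. Family (R.2) contains the Siklos solitons of \cite{Cal}. Special members of the other families also occur in these papers.
\end{remark}

\subsection{Consequences}
The first consequence is that the solitons of \cite{FGV,GRV} do not exhaust the list, even if one is allowed to change the group.

\begin{corollary}\label{co:new}
Family {\rm(R.4)} contains a two-parameter family of homothety classes of Ricci solitons which are not locally isometric to any algebraic or left-invariant Ricci soliton.
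\end{corollary}

The second has no analogue in dimension three, where the expanding left-invariant solitons on $\widetilde{SL}(2,\R)$ found in \cite{BCGG} descend to compact quotients.

\begin{corollary}\label{co:compact}
A compact locally homogeneous Lorentzian Ricci soliton of dimension four is steady. It is locally homothetic to a plane wave or to one of {\rm(R.1)--(R.4)} with $\tr A=\tr\big((A^s)^2\big)=0$.
\end{corollary}

\section{Reduction to Lie groups}\label{se:reduction}

\subsection{The soliton equation}
Let $(M,g)$ be locally homogeneous and let $o\in M$. Let $\fI$ be the Lie algebra of germs of Killing fields at $o$, and $\fk$ the isotropy subalgebra, so that $T_oM=\fI/\fk$. These data and the inner product determine the local geometry. Moreover, $\fk$ is the annihilator in $\mathfrak{so}(T_oM)$ of $R,\nabla R,\nabla^2R,\dots$ (see \cite{Nomizu}; the signature plays no role). In particular $\fk$ is algebraic.

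In the Riemannian case the next lemma is due to Jablonski \cite{J1}. We use the approach of He, Petersen and Wylie \cite[Appendix]{HPW}, which does not involve the Ricci flow.

\begin{lemma}\label{le:D}
If \eqref{eq:RS} holds near $o$, there is a derivation $D$ of $\fI$ with $D\fk\subset\fk$ and $\Ric=\mu\Id+D^s$ on $\fI/\fk$.
\end{lemma}

\begin{proof}
Subtracting a Killing field, assume $X(o)=0$. For $Y\in\fI$ we have $\mathcal L_{[Y,X]}g=\mathcal L_Y(\mu g-\rho)=0$. Thus $D=2[X,\cdot\,]$ is a derivation of $\fI$ preserving $\fk$, and at $o$ we have $(\mathcal L_Xg)(Y,Y)=-\ip{DY}Y$.
\end{proof}

The Ricci operator of a metric Lie algebra $\fg$ is $\Ric_*-(\ad_H)^s$, where $\ip Hu=\tr\ad_u$ and $\Ric_*$ corresponds to the form
\begin{equation}\label{eq:ric}
\rho_*(u,v)=-\tfrac12\tr(\ad_u^*\ad_v+\ad_u\ad_v)+\tfrac14\sum_{i,j}\varepsilon_i\varepsilon_j\ip{[e_i,e_j]}u\ip{[e_i,e_j]}v .
\end{equation}
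Here $\{e_i\}$ is orthonormal and $\varepsilon_i=|e_i|^2$ (see \cite[\S1]{CR}). Since $\ad_H$ is a derivation, the condition of Lemma~\ref{le:D} for a Lie algebra amounts to
\begin{equation}\tag{$*$}
\Ric_*=\mu\Id+D^s\quad\text{for some derivation $D$ of $\fg$.}
\end{equation}
Conversely, $(*)$ implies that the simply connected group is a Ricci soliton, with $X$ generating the automorphisms $\exp\frac t2(\ad_H-D)$. Solvability of $(*)$ is unaffected when the inner product is multiplied by a non-zero constant of either sign.

We recall two descriptions of plane waves \cite{SKMHH}. They are the metrics with a parallel null field $U$ such that $R(u,v)=0$ and $\nabla_uR=0$ for $u,v\perp U$. Equivalently, they have the local Rosen form $2\,du\,dv+g_{ij}(u)dx^idx^j$. This form is available whenever three commuting Killing fields span degenerate hyperplanes whose radical is spanned by one of them. All plane waves are locally Ricci solitons \cite{BGG}.

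\subsection{Non-trivial isotropy}

\begin{theorem}\label{th:red}
Let $(M,g)$ be a four-dimensional locally homogeneous Lorentzian Ricci soliton. Then one of the following holds.
\begin{itemize}
\item[(i)] $M$ is locally symmetric or a plane wave.
\item[(ii)] $M$ is locally homothetic to {\rm(S.1)}, or to {\rm(R.2)} with $d_1+d_3=2d_2$.
\item[(iii)] $\fk$ has a complementary subalgebra $\fg\subset\fI$ which satisfies $(*)$. If $\fg$ is solvable, then it is an ideal, and $\fk$ is zero or is spanned by a rotation or a boost.
\end{itemize}
\end{theorem}

\begin{proof}
Let $D$ be as in Lemma~\ref{le:D}. Any $D$-invariant subalgebra complementary to $\fk$ satisfies $(*)$, which settles the case $\fk=0$. By the list of subalgebras of $\mathfrak{so}(1,3)$, a non-zero algebraic $\fk$ falls into one of four cases.

\subsubsection*{Case 1: $\fk$ is a Cartan subalgebra, $\mathfrak{so}(3)$, $\mathfrak{so}(1,2)$, or a Borel subalgebra of $\mathfrak{so}(1,2)$}
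A Cartan subalgebra annihilates no non-zero tensor of odd rank, so it forces $\nabla R=0$. The Borel subalgebra does not occur, since it annihilates the same tensors as $\mathfrak{so}(1,2)$. In the other two cases there is an invariant unit field $y$, and $\nabla y$ is a constant $c$ times the projection onto $y^\perp$. Hence $g=\pm dt^2+e^{2ct}g_0$ with $g_0$ of constant curvature. If $c\ne0$, homogeneity forces $g_0$ to be flat. In either event $g$ is locally symmetric.

\subsubsection*{Case 2: $\fk=\R J$, where $J$ is a rotation or a boost}
Write $\fI=E\oplus\fI_0$, where $\ad_J$ is invertible on the plane $E$ and nilpotent on $\fI_0$. A derivation which preserves $\R J$ annihilates $J$, because $\ad_J$ is not nilpotent. Thus $[\fI_0,J]=0$ and $DJ=0$. Each $u\in\fI_0$ acts on $E$ as $\chi(u)\Id+\psi(u)J$, for characters $\chi$ and $\psi$. Put $F=\ker\psi$. The map $D$ preserves $E$ and $\fI_0$, and commutes on $E$ with the action of $\fI_0$. Hence $D\fI_0\subset F$.

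For an orthonormal basis of $E$ write $[e_1,e_2]=kJ+z$ with $z\in F$. If $k=0$, then $E\oplus F$ is a $D$-invariant ideal and (iii) holds.

Let $k\neq0$. The Jacobi identity $[u,kJ+z]=2\chi(u)(kJ+z)$ shows that $\chi=0$ and that $z$ is central in $F$. So $\fI=\fs\times F$, where $\fs=E\oplus[E,E]$ is simple. If $z=0$, then $M$ is locally a product of two surfaces of constant curvature. Otherwise $F$ is Abelian, $Dz=0$ and $D|_E\in\R J$. If $D$ preserves a line of $F$ other than $\R z$, adding this line to $\fs$ gives (iii).

It remains to exclude that $D|_F$ is nilpotent. The space $M$ fibers with flat totally geodesic fibers over a surface of constant curvature $K\ne0$. With $\sigma=|e_1|^2|e_2|^2$, O'Neill's formulas give
\[
\Ric|_F=\tfrac\sigma2z\otimes z,\qquad \Ric|_E=(K-\tfrac\sigma2|z|^2)\Id .
\]
The trace of the soliton equation over $F$ and its $(z,z)$ component give $\sigma|z|^2=4\mu$ and $\sigma|z|^4=2\mu|z|^2$. Hence $|z|^2=\mu=0$. The equation on $E$ now gives $K=0$, a contradiction.

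\subsubsection*{Case 3: $\fk=\R N$, where $N$ is a null rotation}
Lift a null basis to $\fI$ so that
\[
[N,n]=x,\qquad[N,x]=-\ell,\qquad[N,\ell]=aN,\qquad[N,y]=bN .
\]
The Leibniz rule gives $\ad_N^3[n,x]=-2a\ell$. Since $\ad_N^3\fI\subset\R N$, we get $a=0$. After adding multiples of $N$ to $n$ and $y$, we may write
\[
[n,x]=pn+qx+sy+tN,\qquad[y,n]=\alpha n+\gamma\ell+\delta y+\epsilon N .
\]
Repeated application of $\ad_N$ yields
\begin{gather*}
[n,\ell]=-px+q\ell-sbN,\qquad[x,\ell]=p\ell,\\
[y,x]=(\alpha-b)x+\delta bN,\qquad[y,\ell]=(\alpha-2b)\ell .
\end{gather*}
The Jacobi identities for $(n,x,\ell)$ and $(y,n,x)$ give
\begin{equation}\label{eq:jac}
\begin{gathered}
2pq+s(\alpha-3b)=0,\qquad p\delta=(2\alpha-b)s,\qquad\epsilon=-2p\gamma,\\
q\alpha+\delta(\alpha-2b)=0,\qquad2\alpha t=p\epsilon+\delta b(q-\delta).
\end{gathered}
\end{equation}

\emph{Suppose $p\ne0$.} Then $\ad_x$ has eigenvalues $p,-p,0,0,0$. Since $x=[N,n]$, neither $x$ nor $N$ lies in the radical $\fr$. As $\ad_N$ is nilpotent, the Levi factor is $\fs=\fsl$. The eigenvalues exclude the standard representation on $\fr$. Hence $\fI=\fs\times\fr$ and $N=e+Z$, with $e\in\fs$ nilpotent and $Z\in\fr$. Here $Z\ne0$, since $\ad_N^2\ne0$ on $\fI/\fk$. The map $D$ preserves $\fs$ and $\fr$, and $\fs\times\R Y$ is complementary to $\fk$ for every $Y\in\fr\setminus\R Z$.

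If $\fr$ is not Abelian, then $\R Z=[\fr,\fr]\supset D\fr$. Adding a multiple of $\ad_N$ to $D$ we get $DY=0$, and (iii) holds. If $\fr$ is Abelian, then $\ip Y\cdot$ and $\ip Z\cdot$ restrict to $\ad_e$-invariant linear forms on $\fs$, and the second is non-zero. Such forms are proportional, so we can take $Y\perp\fs$. The metric on $\fs$ is $\ad_e$-invariant, hence a multiple of $\mathcal B+c\,\mathcal B(e,\cdot)^2$, where $\mathcal B$ is the Killing form. This is (S.1).

\emph{Suppose $p=\alpha=b=0$.} Then $\R\ell$ and $\spn\{N,\ell,x,y\}$ are ideals and $\ell,x,y$ commute. Thus the metric has the Rosen form.

\emph{Suppose $p=0$ and $(\alpha,b)\ne(0,0)$.} Then $s=\epsilon=0$ by \eqref{eq:jac}. The change of null basis
\begin{equation}\label{eq:null}
n\mapsto n+cy-\tfrac{c^2}2\ell,\qquad y\mapsto y-c\ell
\end{equation}
replaces $\delta$ by $\delta-c\alpha$ and $q$ by $q+c(\alpha-2b)$. Together with \eqref{eq:jac}, this allows us to assume $\delta=q=\alpha t=0$. If $t=0$, then $\spn\{\ell,x,n,y\}$ is a subalgebra of type (R.2) with $d_1+d_3=2d_2$.

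Let $t\ne0$, so that $\alpha=0$, and normalize $b=1$. These data are realized at $(u,v,w,z)=(0,0,0,1)$ by the Siklos metric
\[
g=z^{-2}\big(dz^2+dw^2+2\,du\,dv+(\gamma z^2-tw^2)du^2\big),\qquad\rho=-3g+(t+\gamma)du^2 .
\]
Indeed, take $n=\partial_u-\frac\gamma2\partial_v$, $y=z\partial_z+w\partial_w+2v\partial_v$ and $N=\varphi'w\partial_v-\varphi\partial_w$, where $\varphi(u)$ solves $\varphi''=-t\varphi$, $\varphi(0)=0$, $\varphi'(0)=1$.

The nilradical of $\fI$ is $\fj=\spn\{N,x,\ell\}$, and $D\fI\subset\fj$. The $(y,y)$ and $(x,x)$ components of the soliton equation give $\mu=-3$ and $\ip{Dx}x=0$. On $\fj/\R\ell$ the map $D$ commutes with $\ad_n$ and has the cyclic vector $N$ as an eigenvector. It is therefore scalar there, hence zero, and so $D\ell=0$. The $\ell$-component of $D[y,n]=0$ now gives $\ip{Dn}n=0$, that is, $t+\gamma=0$. But then $g$ is Einstein and conformally flat, contradicting $\dim\fk=1$.

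\subsubsection*{Case 4: $\fk$ contains all null rotations fixing a null vector $\ell$}
Let $\theta,\xi^1,\xi^2,\nu$ be the one-forms metrically dual to $\ell,x,y,n$. The tensors annihilated by these null rotations are spanned by the highest weight vectors. Hence
\[
R=KR_0+\sum A_{ij}(\theta\wedge\xi^i)\otimes(\theta\wedge\xi^j),
\]
where $R_0$ has constant curvature one. We may assume $(A_{ij})\ne0$. The condition $\sum A_{ij}^2=1$ then makes $\ell$ an invariant local vector field. Since $\nabla\ell$ is invariant too, for a suitable $y$ we have
\begin{equation}\label{eq:nabla}
\nabla\ell=(a\theta-\kappa\xi^2)\otimes\ell+\kappa\,\theta\otimes y,\qquad a,\kappa\in\R .
\end{equation}

If $\kappa=0$, then $\theta=du$ and $e^{-au}\ell$ is parallel, so $K=0$. Moreover $\nabla R=\sum\omega_{ij}\otimes(\theta\wedge\xi^i)\otimes(\theta\wedge\xi^j)$. The one-forms $\omega_{ij}$ are annihilated by the null rotations, so they are multiples of $\theta$. Thus $M$ is a plane wave.

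Let $\kappa\ne0$. On the six-dimensional bundle of null frames satisfying \eqref{eq:nabla} the $A_{ij}$ are locally constant. Write
\[
\nabla x=\varphi_1\otimes\ell-\omega\otimes y,\qquad\nabla y=\varphi_2\otimes\ell+\omega\otimes x-\kappa\,\theta\otimes n .
\]
The first structure equations include
\[
d\theta=2\kappa\,\theta\wedge\xi^2,\quad d\xi^1=\varphi_1\wedge\theta-\omega\wedge\xi^2,\quad d\xi^2=\varphi_2\wedge\theta+\omega\wedge\xi^1-\kappa\,\theta\wedge\nu .
\]
Differentiate \eqref{eq:nabla} and use $R\ell=KR_0\ell$. The $y$- and $x$-components give $K=-\kappa^2$ and $\omega=b\theta-\kappa\xi^1$ for a function $b$. The $\ell$-component gives $a=b=0$. The second Bianchi identity then reduces to $A_{12}=0$ and $A_{22}=4A_{11}$.

So the structure equations of the coframe $(\theta,\xi^1,\xi^2,\nu,\varphi_1,\varphi_2)$ have constant coefficients depending only on $\kappa$ and $A_{11}$, and these two numbers determine $g$ locally. The metric (R.2) with $(d_1,d_2,d_3)=(0,\kappa,2\kappa)$, which is Defrise's metric \cite{SKMHH}, satisfies the same equations with $\varphi_1=0$ and $\varphi_2=-\kappa\nu-a_3\theta$. For it $A_{11}=\pm\kappa a_3$, the sign depending on the convention for $R$. Hence (ii) holds.
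\end{proof}

It remains to solve $(*)$. A four-dimensional Lie algebra is almost Abelian, is solvable with nilradical $\fh$, is solvable with nilradical $\R^2$, or is the product of a simple algebra with $\R$ (see \cite{ABDO}). We take these in turn.

If $V$ is a non-degenerate nilpotent ideal of codimension one, with unit normal $y$, $\varepsilon=|y|^2$ and $A=\ad_y|_V$, then \eqref{eq:ric} gives
\begin{equation}\label{eq:codim1}
\begin{gathered}
\rho_*(y,y)=-\tr\big((A^s)^2\big),\qquad\rho_*(y,u)=-\tfrac12\tr(A^*\ad_u|_V),\\
\rho_*(u,v)=\rho_V(u,v)+\tfrac\varepsilon2\ip{[A,A^*]u}v\qquad(u,v\in V).
\end{gathered}
\end{equation}

\section{Semi-direct extensions of the Abelian Lie group}\label{se:R}

\begin{theorem}\label{th:R}
The metrics {\rm(R.1)--(R.7)} satisfy $(*)$. Up to isomorphism and scaling, every other almost Abelian solution of $(*)$ is a plane wave.
\end{theorem}

All Lorentzian metrics on $\fh\times\R$ are algebraic solitons (\cite{KT}; see \cite[\S2.5]{GRV}). This gives (R.7), and $\R^4$ is covered by (R.1). For the other algebras $V\rtimes_A\R e_0$, either $A$ is not nilpotent or it is a single nilpotent Jordan block. Derivations then preserve $V$, and are given by
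\[
D|_V=B,\qquad De_0=v_0+ce_0,\qquad[B,A]=cA,
\]
with $v_0\in V$ arbitrary. Here $c=0$ unless $A$ is nilpotent. For non-degenerate $V$, \eqref{eq:codim1} shows that $(*)$ is equivalent to
\begin{equation}\label{eq:AA}
[A,A^*]=\tilde B^s\quad\text{for some $\tilde B$ with }[\tilde B,A]\in\R A .
\end{equation}
Indeed $v_0=0$, $\tilde B=2\varepsilon(B+\mu\Id)$ and $\mu=-\varepsilon\tr((A^s)^2)-c$.

\subsection{$V$ is non-degenerate and $A$ is not nilpotent}
If $V$ is Riemannian, then $\tr([A,A^*]^2)=\tr([A,A^*]\tilde B)=0$, which gives (R.1). Let $V$ be Lorentzian. In a basis $\{\ell,x,n\}$, trace-free self-adjoint maps and skew-adjoint maps have the forms
\begin{equation}\label{eq:SK}
S=\begin{pmatrix}s&p&a\\q&-2s&p\\b&q&s\end{pmatrix},\qquad
K=\begin{pmatrix}k&k_+&0\\k_-&0&-k_+\\0&-k_-&-k\end{pmatrix}.
\end{equation}
Condition \eqref{eq:AA} says that $[A,A^*]+K$ commutes with $A$ for some skew-adjoint $K$.

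\subsubsection*{The triangular case}
Suppose that $A$ is given by \eqref{eq:tri} and $k_-=0$. With $m=\alpha a_2+\beta a_1$, the condition reads
\begin{equation}\label{eq:trisys}
\begin{gathered}
ka_1=\alpha(m+k_+),\qquad ka_2=\beta(m-k_+),\\
2\big(k-(\alpha+\beta)^2\big)a_3+(m+k_+)a_2-(m-k_+)a_1=(\alpha+\beta)(a_1^2-a_2^2).
\end{gathered}
\end{equation}
The first line gives $m(k-2\alpha\beta)=0$. If $m\neq0$, then $k=2\alpha\beta$ and $k_+=\beta a_1-\alpha a_2$, and the second line becomes (R.3). These values solve \eqref{eq:trisys} for every member of (R.3), which includes all $A$ with $\alpha=\beta=0$. If $m=0$ and $(\alpha,\beta)\ne(0,0)$, a null rotation fixing $\ell$ makes $a_1=a_2=0$. This is (R.2), for which $k=(\alpha+\beta)^2$, $k_+=0$ is a solution.

\smallskip
In general write $A=t\Id+S+N$ with $N$ skew-adjoint. We may assume $N\neq0$, since otherwise (R.1) holds. After rescaling $K$, the condition is
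\begin{equation}\label{eq:NS}
\big[[N,S]+K,\,S+N\big]=0 .
\end{equation}

\subsubsection*{Case 1: $N$ is semisimple}
Complexify and rescale $A$ so that $N=\diag(1,0,-1)$. The skew-adjoint part of \eqref{eq:NS}, and the entries $11$, $12$, $21$ of its self-adjoint part, are
\begin{gather*}
pq+2ab=0,\qquad k_+=3(aq-sp),\qquad k_-=3(sq-bp),\\
k_+q=k_-p,\qquad(k-1)p-3sk_++ak_-=0,\qquad(k+1)q-3sk_-+bk_+=0 .
\end{gather*}
If $pq=0$, then $ab=aq^2+bp^2=0$. Exchanging $\ell$ and $n$ if necessary, $q=b=k_-=0$. If $N$ is a boost, the basis is real and we are in the triangular case. If $N$ is a rotation, complex conjugation exchanges the lines of $\ell$ and $n$, so $p=a=0$ and (R.1) holds.

If $pq\ne0$, rescale $\ell$ and $n$ so that $p=q$. Then $k_+=k_-$, so $a+b=2s$. The difference of the last two equations gives $3(a-s)^2=1$. Thus $s-a=b-s=1/r$ with $r^2=3$, and $p^2=\frac23-2s^2$. The vector $e=\ell-n$ spans the line orthogonal to $\ker N$ and $S\ker N$, which is real. It satisfies $Ne=rSe=\ell+n$, and $N(e^\perp)\subset\mathbb Ce$. The compression $T$ of $S$ to $e^\perp$ is trace-free, and
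\[
\det T=-4s^2-2p^2=-\tfrac43=4|Se|^2/|e|^2 .
\]
These relations are invariant under scaling of $A$ and $e$, and they describe (R.4).

\subsubsection*{Case 2: $N$ is nilpotent}
Choose the basis so that $Nx=\ell$ and $Nn=-x$. The skew-adjoint part of \eqref{eq:NS}, and the entries $11$, $31$ of its self-adjoint part, are
\begin{gather*}
q^2+2bs=0,\qquad k_-=3(pb-sq),\qquad k=-5pq-9s^2-ab,\\
b+k_+q-k_-p=0,\qquad kb+k_-q=0 .
\end{gather*}
If $b=0$, then $q=k_-=0$ and we are in the triangular case. If $b\ne0$, conjugation by some $\exp(\theta N)$ makes $q=0$. Then $s=k=a=0$ and $3p^2=1$. This is (R.4) with $e=x$ and $v=p\ell$.

\smallskip
Conversely, in (R.4) we have $T^2=-4\varepsilon|v|^2\Id$, and block multiplication gives
\begin{equation}\label{eq:R4}
[A,A^*]=-2r\big(A_0^2+4\varepsilon|v|^2\Id\big)^s .
\end{equation}
Thus all members of (R.1)--(R.4) satisfy \eqref{eq:AA} with $[\tilde B,A]=0$.

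\subsection{$V$ is non-degenerate and $A$ is a nilpotent Jordan block}
Let $Af_3=f_2$, $Af_2=f_1$ and $g_{ij}=\ip{f_i}{f_j}$. In \eqref{eq:AA} we have
\[
\tilde B=b_0\Id+b_1A+b_2A^2+b_3\diag(1,0,-1).
\]
If $g_{11}=g_{12}=0$, then $A$ is strictly triangular and belongs to (R.3). If $g_{11}=0\ne g_{12}$, then $A^*f_1$ is a non-zero vector orthogonal to the Lorentzian plane $\spn\{f_1,f_2\}$. Hence $\ip{[A,A^*]f_1}{f_1}>0=\ip{\tilde Bf_1}{f_1}$, and there is no solution.

If $g_{11}\ne0$, change $f_3$ so that $g_{12}=g_{13}=0$, and put $\delta=g_{22}g_{33}-g_{23}^2$. The $13$ component of \eqref{eq:AA} determines $b_2$. The others are equivalent to
\begin{gather*}
b_0+b_3=\frac{g_{11}g_{33}}\delta,\qquad b_1=-\frac{2g_{22}g_{23}}\delta,\qquad b_0g_{22}=\frac{g_{22}^3}\delta-g_{11},\\
g_{23}\Big(b_0-\frac{b_3}2-\frac{2g_{22}^2}\delta\Big)=0,\qquad(b_0-b_3)g_{33}=\frac{3g_{22}g_{23}^2}\delta-g_{22}.
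\end{gather*}
In particular $g_{22}\ne0$. Eliminating $b_0$ and $b_3$ leaves $g_{11}g_{33}=g_{22}^2$ if $g_{23}=0$. Otherwise it leaves $g_{11}g_{33}=-4g_{22}^2$ and $g_{11}g_{23}^2=-5g_{22}^3$. Automorphisms and scaling give $|g_{11}|=|g_{22}|=1$ and $g_{23}\ge0$. Since $V$ has index at most one, we obtain exactly (R.6). The corresponding pairs $(\tau,\mu)$ are $(1,\frac32)$, $(1,\frac32)$ and $(-\frac32,-\frac72)$.

\subsection{$V$ is degenerate}
Let $V=\ell^\perp$ and $A=\ad_n|_V$. If $A\ell\in\R\ell$, the metric has the Rosen form. Otherwise, after a homothety, $x=A\ell$ is a unit vector. By \eqref{eq:ric},
\[
\rho_*(u,v)=-\tfrac12\ip xu\ip xv\quad(u,v\in V),\qquad\rho_*(\ell,n)=\tfrac12 .
\]
The remaining components of $(*)$ can always be solved for $v_0$.

The components $(\ell,V)$ give $B\ell=b\ell$, and so $Bx=(b+c)x$. The components $(x,x)$ and $(\ell,n)$ read $\mu+b+c=-\frac12$ and $2\mu+b+c=1$. Hence $\mu=\frac32$ and $b+c=-2$. The other components on $V$ say that $By\equiv-\frac32y$ modulo $\ell$. Note that $b\neq-\frac32$, since $B$ has distinct eigenvalues when $c\ne0$. So we may take $By=-\frac32y$.

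If $c=0$, the only remaining condition is that $A$ preserves $\spn\{\ell,x\}$ and $\R y$. If $c\ne0$, the Jordan block $A$ permutes the eigenlines of $B$ in a chain. This chain is $\ell\to x\to y$ with $c=\frac12$, or $y\to\ell\to x$ with $c=-\frac14$. Rescaling $\ell,n$ and changing the sign of $y$ gives (R.5). This proves Theorem~\ref{th:R}.

\section{Semi-direct extensions of the Heisenberg group}\label{se:H}

\begin{theorem}\label{th:H}
The metrics {\rm(H.1)--(H.3)} satisfy $(*)$. Up to isomorphism and scaling, every other solvable solution of $(*)$ with nilradical $\fh$ is a plane wave.
\end{theorem}

Let $V=\fh$ be the nilradical and $\R z$ its center. Derivations take values in $V$.

\subsection{$V$ is degenerate}
Let $V=\ell^\perp$. If $\ell\in\R z$, the metric is a plane wave \cite[\S6.3.1]{GRV}. Otherwise $z$ is spacelike and \eqref{eq:ric} gives $\rho_*(\ell,\ell)<0=\ip{D\ell}\ell$, so there is no solution.

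From now on $V$ is non-degenerate, with unit normal $y$ and $A=\ad_y|_V$. A derivation consists of a derivation $B=D|_V$ of $V$ and a vector $v=Dy\in V$ such that $[B,A]=\ad_v|_V$.

\subsection{The center of $V$ is null}
Choose the basis so that $[n,x]=\ell$. Then $\rho_V=0$. The $(\ell,\ell)$ component of $(*)$ gives $\ip{Ax}\ell=0$. So $A$ is triangular with $d_1=d_2+d_3$, and $(d_2,d_3)\ne(0,0)$ since $\fg$ is not nilpotent. By \eqref{eq:codim1}, $v=0$, $\mu=-\tr((A^s)^2)$ and $2(B+\mu\Id)=[A,A^*]+K$ with $K$ as in \eqref{eq:SK}. This $B$ is a derivation of $V$ if and only if $k_-=0$ and
\[
k=-\mu=d_2^2+\tfrac12(d_2+2d_3)^2 .
\]
It remains to impose \eqref{eq:trisys}. Since $k-2\alpha\beta=\frac32d_2^2+4d_3^2>0$, we get $m=0$. A null rotation, which preserves the bracket of $V$, makes $a_1=a_2=0$. Then \eqref{eq:trisys} reduces to $k_+=0$ and $(d_2+2d_3)a_3=0$. This is (H.3).

\subsection{The center of $V$ is not null}
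Changing the sign of the inner product if necessary, assume $|y|^2=1$. Let $|z|^2=\delta=\pm1$ and $W=V\cap z^\perp$. Then $[w,w']=\kappa\ip{Jw}{w'}z$ on $W$, with $J^2=\delta\Id$. The Ricci operator of $V$ is $-r$ on $W$ and $r$ on $z$, where
\[
r=-\kappa^2/2<0 .
\]
For $w\in W$ write $Aw=\bar Aw+\ip{\mathbf a}wz$ and $Bw=\bar Bw+\ip{\mathbf b}wz$. Put $2h=\tr\bar A$, $\hat A=2h\Id-\bar A$ and $m=\delta|\mathbf a|^2$. In a null basis of $W\otimes\mathbb C$ write
\[
\bar A=\begin{pmatrix}h+\nu&p\\q&h-\nu\end{pmatrix},\qquad\mathbf a=(a_1,a_2).
\]
If $W$ is definite, then $pq\ge0$ and $\nu^2\le0$. If $W$ is Lorentzian, we take the basis real; then $\delta=1$ and the sign of the metric has not been changed.

The components $(y,V)$ and $(W,z)$ of $(*)$ give $v=\kappa\delta J\mathbf a$ and $\mathbf b=-\hat A\mathbf a$. The others are
\begin{gather*}
\mu=-6h^2-2pq-\tfrac m2,\qquad\mu+\tr\bar B=r+\tfrac m2,\\
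(\mu+r)\Id+\bar B^s=\tfrac12[\bar A,\bar A^*]-\tfrac\delta2\,\mathbf a\otimes\mathbf a .
\end{gather*}
The condition $[B,A]=\ad_v|_V$ means that $[\bar B,\bar A]=0$ and
\[
\big(\hat A^*\hat A-\bar B^*+(\tr\bar B+2r)\Id\big)\mathbf a=0 .
\]
Taking traces gives $\mu=-3r-m$ and $\tr\bar B=4r+\frac32m$. With the subscript $0$ for trace-free parts, we are left with $[\bar B_0,\bar A_0]=0$ and
\begin{equation}\label{eq:H}
\begin{gathered}
r=2h^2+\tfrac23pq-\tfrac m6,\qquad\bar B_0^s=\tfrac12[\bar A,\bar A^*]-\tfrac\delta2(\mathbf a\otimes\mathbf a)_0,\\
\big(\hat A^*\hat A-\bar B_0^*+(4r+\tfrac34m)\Id\big)\mathbf a=0 .
\end{gathered}
\end{equation}
If $\bar A_0=0$, then $r<0$ forces $m>0$. Pairing the last equation with $\mathbf a$ gives $9h^2+\frac m3=0$, which is absurd. Hence $\bar B_0=\gamma\bar A_0$ with $\gamma\in\R$. With $\Lambda=9h^2-\nu^2+\frac{11}3pq+\frac m{12}$, the last two equations of \eqref{eq:H} become
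\begin{equation}\label{eq:H2}
\begin{aligned}
(\gamma-2\nu)p&=-\tfrac\delta2a_1^2,\qquad&(\Lambda+\gamma\nu)a_1&=p(2h+\gamma+2\nu)a_2,\\
(\gamma+2\nu)q&=-\tfrac\delta2a_2^2,&(\Lambda-\gamma\nu)a_2&=q(2h+\gamma-2\nu)a_1 .
\end{aligned}
\end{equation}

\subsubsection*{Case 1: $m=0$}
Then $r<0$ gives $pq<0$, so $W$ is Lorentzian. If $\mathbf a=0$, then $\gamma=\nu=0$ and we obtain (H.1). Otherwise we may assume $a_1\ne0=a_2$. Then \eqref{eq:H2} gives successively $\gamma=-2\nu$, $h=2\nu$ and $pq=-9\nu^2$. Hence $r=2\nu^2\ge0$, a contradiction.

\subsubsection*{Case 2: $m\ne0$}
Then $\Delta=\gamma^2-4\nu^2$ is real and non-zero. Put $k=m/\Delta$. The left column of \eqref{eq:H2} gives
\[
p\,\frac{a_2}{a_1}=-\frac k4(\gamma+2\nu),\qquad q\,\frac{a_1}{a_2}=-\frac k4(\gamma-2\nu),\qquad r=2h^2+\frac{k(k-4)\Delta}{24}.
\]
The right column is then equivalent to
\[
\nu\big(\gamma+k(h+\gamma)\big)=0,\qquad
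9h^2-\nu^2+\tfrac{11}{48}k^2\Delta+\tfrac1{12}k\Delta+\tfrac k4(2h\gamma+\gamma^2+4\nu^2)=0 .
\]
If $\nu=0$, the second equation reads $9h^2+\frac12hk\gamma+\frac{11}{48}(k\gamma)^2=-\frac13k\gamma^2$. Its left side is positive, so $k<0$ and $r>0$, a contradiction.

Thus $h=-\gamma(1+1/k)$, and the second equation becomes $Q\Delta=36(\gamma^2-12h^2)$, where $Q=11k^2-8k+12>0$. In particular $\gamma\neq0$, and we normalize $\gamma=1$. Substitution gives
\[
2k^2Q\,r=(k+2)(11k+6)(k^2+8k+4).
\]
So $r<0$ exactly on the two intervals in (H.2). There $|h|>\frac12$, whence $\Delta<0$, $\nu^2>0$ and $m>0$. Therefore $W$ is Lorentzian, and the null basis can be chosen with $\nu>0$ and $a_1=a_2>0$. This is (H.2). All steps are reversible, and Theorem~\ref{th:H} follows.

\section{Solvable groups with two-dimensional nilradical}\label{se:A}

These correspond to $\mathfrak{aff}(\R)\times\mathfrak{aff}(\R)$ and $\mathfrak{aff}(\mathbb C)$. The nilradical $V$ is Abelian, and the maps $A_u=\ad_u|_V$ form a Cartan subalgebra of $\mathfrak{gl}(V)$. All derivations are inner, so the solutions are left-invariant solitons. The next result therefore agrees with \cite{FGV} as completed in \cite[\S9.1]{GRV}. We include a direct proof.

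\begin{theorem}\label{th:A}
The metrics {\rm(A.1)} and {\rm(A.2)} satisfy $(*)$. Up to isomorphism and scaling, every other solution of $(*)$ on these two algebras is locally symmetric.
\end{theorem}

\subsection{$V$ is non-degenerate}
Let $F\in V$ be the bracket of an orthonormal basis of $V^\perp$, and let $\sigma$ be the determinant of its Gram matrix. On $V^\perp$, equation $(*)$ reads
\[
\tr(A_u^sA_{u'}^s)=-(\mu+\tfrac\sigma2|F|^2)\ip u{u'} .
\]
Hence the vector $x\in V^\perp$ with $A_x=\Id$ is not null, and we rescale the metric to make it a unit vector. For a unit $y\in V^\perp$ orthogonal to $x$, the map $A=A_y$ is trace-free and $\tr((A^s)^2)=2\sigma$. If $\sigma=-1$, then $V$ is Riemannian and this is impossible. So $\sigma=1$, and up to the sign of $y$ we have
\[
A=\begin{pmatrix}\nu&1\\1&-\nu\end{pmatrix},\qquad F=[x,y]=F_1\ell+F_2n,\qquad\mu=-2-P,\qquad P=F_1F_2,
\]
in a suitable basis $\{\ell,n\}$ of $V$. Let $D=\ad(w_1x+w_2y+v)$ with $v\in V$. The remaining components of $(*)$ are
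\begin{gather*}
w_1=2+\tfrac32P,\qquad w_2-2\nu=\tfrac12F_1^2,\qquad w_2+2\nu=\tfrac12F_2^2,\\
v=-A^*F-w_2F,\qquad Av=(w_1+1)F .
\end{gather*}
With $\Lambda=4-\nu^2+\frac32P$, elimination of $v$ leaves
\[
(\Lambda+\nu w_2)F_1+\tfrac12F_2^3=0,\qquad(\Lambda-\nu w_2)F_2+\tfrac12F_1^3=0 .
\]
If $P=0$, then $F=0$ and $\nu=0$, and the group is a product of two surfaces. Otherwise $w_2>0$, and the two equations are equivalent to $\nu(P+8)=0$ and $2\Lambda P+32\nu^2+P^2=0$. The value $P=-8$ would give $\nu^2=-4$. Hence $\nu=0$ and $P=-2$, which is (A.1).

\subsection{$V$ is degenerate}
Let $V=\spn\{\ell,x\}$, and write
\[
A_y=\begin{pmatrix}a_1&a_3\\a_2&a_4\end{pmatrix},\qquad A_n=\begin{pmatrix}b_1&b_3\\b_2&b_4\end{pmatrix},\qquad[y,n]=F_1\ell+F_2x,
\]
and $D=\ad(w_1y+w_2n+v_1\ell+v_2x)$. The $(\ell,\ell)$ component of $(*)$ gives $a_2=0$. The components $(y,y)$, $(\ell,x)$, $(x,x)$ and $(\ell,n)$ are then
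\begin{gather*}
\mu=-a_4^2-\tfrac12a_1^2,\qquad w_2b_2=0,\\
w_1a_4+w_2b_4=-\mu-\tfrac12b_2^2,\qquad w_1a_1+w_2b_1=-2\mu+b_2^2 .
\end{gather*}
If $b_2\ne0$, then $w_2=0$ and $A_y$ is scalar, so $3a_1^2+3b_2^2=0$, which is absurd. Hence $b_2=0$, and we can choose $x$ with $a_3=b_3=0$. The remaining equations are
\begin{gather*}
w_2F_2+a_4v_2=0,\qquad(a_1-a_4)F_2=w_1F_2-b_4v_2,\\
a_1b_1+2a_4b_4=w_2F_1+a_1v_1,\qquad a_1F_1-b_1^2-b_4^2-\tfrac12F_2^2=w_1F_1-b_1v_1 .
\end{gather*}
Eliminating $v_2$ gives $(a_1^2-2a_1a_4+4a_4^2)F_2=0$, so $F_2=0$. Eliminating $v_1$ gives $2a_4^2F_1=b_4(2a_4b_1-a_1b_4)$. Since $a_1b_4\ne a_4b_1$, we get $a_4\neq0$. By \eqref{eq:null} we can arrange $b_4=0$, and then $F_1=0$. Rescaling gives (A.2), for which the system is solved with $v_1=b_1$ and $v_2=0$. This proves Theorem~\ref{th:A}.

\section{Direct extensions of the non-solvable Lie groups}\label{se:S}

\begin{theorem}\label{th:S}
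Up to isomorphism and scaling, the non-solvable solutions of $(*)$ are {\rm(S.1)--(S.5)}.
\end{theorem}

Let $\fg=\fs\times\R z$ with $\fs$ simple. Every derivation is $D=\ad_w+c\pi$, where $\pi$ is the projection onto $\R z$ along $\fs$.

\subsection{The center is null}
Put $\ell=z$. The $(\ell,\ell)$ component of $(*)$ gives $\ip{[x,y]}\ell=0$. Thus $\ell^\perp/\R\ell$ is a two-dimensional subalgebra of $\fg/\R\ell$, and $\fs=\fsl$. After a homothety there is a null basis with
\[
[x,y]=y+a_2\ell,\qquad[x,n]=-n-a_3\ell,\qquad[y,n]=x+a_1\ell .
\]
The non-zero components of the Ricci tensor are
\[
\rho(x,x)=-\tfrac32,\qquad\rho(y,n)=a_2-1,\qquad\rho(n,n)=\tfrac12(a_2^2-1)-a_3 .
\]
The components $(x,\ell)$ and $(x,y)$ of $(*)$ show that $\ad_w=b\ad_x$ for some $b$. The components $(x,x)$, $(y,y)$ and $(\ell,n)$ give $\mu=-\frac32$, $b=\frac32$ and $c=\frac92$. The others read $a_1=0$, $a_2-1=-\frac32a_2$ and $\frac12(a_2^2-1)-a_3=-6a_3$. This is (S.5).

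\subsection{The center is not null}
Choose the sign of the inner product so that $|z|^2=-1$. Then the bracket has the form \eqref{eq:Lf}, where $L$ is Milnor's structure operator of $\fg/\R z$ \cite{Milnor}. Let $P(t)=t^3-s_1t^2+s_2t-s_3$ be its characteristic polynomial, with roots $\lambda_i\neq0$. By \eqref{eq:ric}, $\rho(z,z)=\frac12|f|^2$ and $\rho(z,u)=-\frac12\ip{Lf}u$, while on $\fm$ the form $2\rho$ corresponds to
\[
4L^2-2s_1L+(4s_2-s_1^2+|f|^2)\Id-f\otimes f .
\]
Take $w\in\fm$ and put $W=w\times\cdot\,$, which is an arbitrary skew-adjoint map. Then $Du=LWu-\ip{Wf+cL^{-1}f}uz$ for $u\in\fm$. Hence $(*)$ is equivalent to $c=-\mu-\frac12|f|^2$ and
\begin{equation}\label{eq:S}
U(L)-f\otimes f=[L,W],\qquad(L+cL^{-1})f=-Wf,
\end{equation}
where $U(t)=4t^2-2s_1t+m$ and $m=4s_2-s_1^2+|f|^2-2\mu$. Put $u_i=U(\lambda_i)$. The trace of the first equation gives $|f|^2=\sum u_i$, and so
\begin{equation}\label{eq:c}
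c=6s_2-\tfrac32s_1^2-\tfrac52m .
\end{equation}
If $u_3=0$, these formulas become
\begin{equation}\label{eq:u}
\begin{gathered}
u_1=2(\lambda_1-\lambda_3)(\lambda_1+\lambda_3-\lambda_2),\qquad u_2=2(\lambda_2-\lambda_3)(\lambda_2+\lambda_3-\lambda_1),\\
c=\tfrac12\big((\lambda_1-\lambda_2)^2-\lambda_3^2\big)-u_1-u_2 .
\end{gathered}
\end{equation}

Let $E=\spn\{f,Lf,L^2f\}$. By \eqref{eq:S}, $E$ is invariant under $W$, and $\ip{\phi(L)f}f=\tr(\phi(L)U(L))$ for every polynomial $\phi$. It follows that the nilpotent part of $L$ maps $f$ into $E\cap E^\perp$.

Suppose that $E$ is non-degenerate of dimension at least two. Then $L$ is diagonalizable over $\mathbb C$, with distinct eigenvalues on $E$. In a complex orthonormal eigenbasis adapted to $E$, the first equation in \eqref{eq:S} says that $f_i^2=u_i$ and $(\lambda_i-\lambda_j)W_{ij}=-f_if_j$ for $i\ne j$. The second becomes
\begin{equation}\label{eq:CM}
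\lambda_i+\frac c{\lambda_i}=\sum_{j\ne i}\frac{u_j}{\lambda_i-\lambda_j}\qquad(i,j\le\dim E).
\end{equation}

\subsubsection*{Case 1: $\dim E=3$}
The right side of \eqref{eq:CM} equals $u_i(3\lambda_i-s_1)/P'(\lambda_i)-4\lambda_i$. So $P$ divides
\begin{multline*}
(5t^2+c)P'(t)-t(3t-s_1)U(t)\\
=3t^4+(5s_2-2s_1^2+3c-3m)t^2+s_1(m-2c)t+cs_2 ,
\end{multline*}
and this quartic equals $3(t+s_1)P(t)$. The coefficient of $t$ shows that $s_1\ne0$, since $s_3\ne0$. We normalize $s_1=1$ and put $s=s_2$. Comparing coefficients and using \eqref{eq:c}, we find
\[
m=\frac{40s-7}{21},\qquad s_3=\frac{25s-7}{21},\qquad26s^2+61s-21=0 .
\]
Modulo this quadratic, the discriminant of $P$ is
\[
s^2-4s^3+(18s-4)s_3-27s_3^2=\frac{5(112159\,s-34174)}{147\cdot169}.
\]
At $34174/112159$ the quadratic takes the value $173901/112159^2>0$. Both of its roots are therefore smaller than this number, and the discriminant is negative. So $L$ has a single real eigenvalue $\lambda_3$, and the complementary invariant plane is indefinite. The real eigenvector then has negative norm, which forces $u_3<0$.

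For the positive root we have $s>0.302$, so $P(\frac12)=\frac5{24}-\frac{29}{42}s<0$. Hence $\lambda_3>\frac12$ and $u_3>m>0$. For the negative root we have $-2.7<s<-2.6$, so $P(-1)>0$. Hence $\lambda_3<-1$ and $u_3>6+m>0$. Thus this case does not occur.

\subsubsection*{Case 2: $E$ is a non-degenerate plane}
Write $\lambda_{1,2}=b\pm d$ and $\lambda_3=\zeta$. Since $u_3=0$, \eqref{eq:u} gives
\[
u_{1,2}=2(b-\zeta\pm d)(\zeta\pm2d),\qquad c=\tfrac72\zeta^2-4b\zeta-6d^2 .
\]
With $k=c/(b^2-d^2)$, the sum and difference of the equations \eqref{eq:CM} are
\[
kb=\zeta-3b,\qquad(k+1)d^2=\zeta(\zeta-b).
\]
Hence $b\neq0$, and we normalize $b=1$. Then $k=\zeta-3$ and $(\zeta-2)d^2=\zeta(\zeta-1)$. The relation $c=k(1-d^2)$ becomes
\[
9\zeta^3-44\zeta^2+44\zeta-12=0 .
\]
This cubic is irreducible over $\mathbb Q$, with two roots in $(0,1)$ and one in $(3,4)$. For each root $d^2>0$, and $\lambda_1\lambda_2u_1u_2c\ne0$ by irreducibility. The signs of $u_1$ and $u_2$ fix the causal characters of the first two eigenvectors, and the signature of $\fm$ fixes the third. So each root gives one real solution, which is (S.4).

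\subsubsection*{Case 3: $E$ is a non-null line or a degenerate plane}
In the first situation $L$ and $W$ preserve $E\oplus E^\perp$. In the second they preserve the flag $E^\perp\subset E$. Let $\lambda_1$ be the eigenvalue of $L$ on $E/(E\cap E^\perp)$. The diagonal blocks of \eqref{eq:S} give $u_1=|f|^2$ and $c=-\lambda_1^2$. On the other blocks $U(L)$ is a commutator with $L$ which commutes with $L$, so it is nilpotent and $u_2=u_3=0$.

By \eqref{eq:u}, either $\lambda_2=\lambda_3$ or $\lambda_1=\lambda_2+\lambda_3$. In both cases $c=-\lambda_1^2$ gives $\lambda_1=2\lambda_2=2\lambda_3$ and $|f|^2=\lambda_1^2>0$. Therefore $f^\perp$ is definite, $E$ is a line and $L$ is diagonalizable. This is (S.3), which solves \eqref{eq:S} with $W=0$ and $c=-4$.

\subsubsection*{Case 4: $f=0$, or $E$ is a null line}
The same argument shows that all $u_i$ vanish. By \eqref{eq:u} the $\lambda_i$ are then equal. Normalize $L=\Id+N$ with $N$ nilpotent. Then $c=-\frac12$, and \eqref{eq:S} reads
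\[
2N+4N^2-f\otimes f=[N,W],\qquad Wf=-\tfrac12f .
\]
If $N=0$ and $f=0$, there is nothing to solve. Otherwise take a null basis, for the opposite inner product, in which $f\in\R\ell$ and $N$ has the form $S$ of \eqref{eq:SK} with $s=q=b=0$. For $W$ of the form $K$ with $k_-=0$, the entries $12$ and $13$ of $[N,W]$ are $-kp$ and $-2(ka+k_+p)$.

If $f=0$, the equation is solvable with $k=-2$ when $p\ne0$, and with $k=-1$ when $p=0$. This is (S.1). If $f\ne0$, then necessarily $k_-=0$ and $k=-\frac12$. The equation is then equivalent to $p=0$ and $N=f\otimes f$. This is (S.2), and Theorem~\ref{th:S} is proved.

\section{Final remarks}\label{se:final}

\subsection{Proof of Theorem~\ref{th:main}}
By \cite{CW} and the de Rham--Wu theorem, a four-dimensional Lorentzian symmetric space is locally of constant curvature, a plane wave, $N^3(c)\times\R$, or $\Sigma_1(c_1)\times\Sigma_2(c_2)$. A product of a space form with a flat factor is a soliton, with $X$ a dilation of the flat factor. If $c_1c_2\ne0$, then $\fI$ is semisimple and $\fk$ is its own normalizer, so $D^s=0$ in Lemma~\ref{le:D} and $c_1=c_2$. The rest follows from Theorems~\ref{th:red}, \ref{th:R}, \ref{th:H}, \ref{th:A} and \ref{th:S}. \qed

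\subsection{Solitons which are neither algebraic nor left-invariant}
We prove Corollary~\ref{co:new}. In (R.4) take $t=0$, $\varepsilon=1$, $v$ null, and $T$ nilpotent with $Tv\ne0$. Then $[A,A^*]$ permutes cyclically the lines spanned by $e$, $Tv$ and $v$. By \eqref{eq:codim1}, the Ricci operator has four distinct eigenvalues. By \eqref{eq:R4}, the derivation of Lemma~\ref{le:D} restricts to $-rA^2$ on $V$, so it is neither self-adjoint nor inner. These properties persist for nearby parameters.

Distinct Ricci eigenvalues force $\fk=0$, so $\fg$ is the only transitive algebra of Killing fields. They also rule out homothetic fields which are not Killing, so $\mu$ and $D$ are unique. Hence these solitons are not algebraic or left-invariant in any presentation.

Finally, a homothety between two of them induces an isomorphism of Lie algebras, and so makes the maps $A$ conjugate up to scale. The invariants $t$, $\tr A_0^2=-12|v|^2$ and $\det A_0=-2\ip{Tv}v$ vary independently. This leaves two parameters. \qed

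\subsection{Compact Ricci solitons}
We prove Corollary~\ref{co:compact}. Integrating the trace of \eqref{eq:RS} gives
\begin{equation}\label{eq:tau}
\tau=4\mu .
\end{equation}
If $\tau\ne0$, local homothetic fields are Killing, so $\mu$ is determined by the local geometry. Also $\chi(M)=0$, because $M$ is Lorentzian. By \cite{Chern}, the constant Gauss--Bonnet integrand must vanish. We go through the cases of Theorem~\ref{th:red}.

In case (i), plane waves have $\tau=0$. Non-flat products $N^k(c)\times\R^{4-k}$ with $k<4$ have $\tau=k\mu\ne0$, contradicting \eqref{eq:tau}. Non-flat space forms and non-flat products $\Sigma_1(c)\times\Sigma_2(c)$ have a non-zero Gauss--Bonnet integrand.

In case (ii), the metrics (S.1) have $\tau=3\mu\ne0$. In (R.2), rescaling $\ell$ and $n$ multiplies $a_3$ by any positive number. So the scalar curvature invariants are those for $a_3=0$, where $d_1+d_3=2d_2$ gives constant curvature $-d_2^2$. The Gauss--Bonnet formula forces $d_2=0$, and then $\tr A=\tr((A^s)^2)=\tau=0$.

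In case (iii), we claim that $\fg$ is unimodular. Otherwise $\fg$ is a solvable ideal on which $\fk$ acts semisimply, so some $\fk$-fixed $u\in\fg$ has $\tr\ad_u\ne0$. The orthonormal frames in which all $\nabla^jR$ have the same components as in a given frame at $o$ form a principal bundle over $M$. Its structure group is algebraic with Lie algebra $\fk$, so it has finitely many components. Thus $u$ defines a vector field on a finite cover of $M$. This field has non-zero constant divergence, which is impossible.

So $\Ric=\Ric_*$, and \eqref{eq:tau} says that $\tr D=0$. This excludes (S.1)--(S.5), where $\tr D=c\ne0$. The algebras (H.2), (A.1) and (A.2) are not unimodular. The unimodular members of (H.1) and (R.5) have $(\tau,\mu)=(2,\frac32)$ and $(\frac12,\frac32)$, respectively, and those of (H.3) with nilradical $\fh$ have $\tau=\mu<0$. These violate \eqref{eq:tau}, as do the values found for (R.6). A metric (R.7) is a plane wave or has $\mu=3\tau\ne0$ (see \cite[\S2.5]{GRV}). What remains is (R.1)--(R.4) with $\tr A=0$. There $\tau=-\varepsilon\tr((A^s)^2)$, with $\varepsilon$ as in \eqref{eq:codim1}, and $\mu=\tau$ whenever $\tau\neq0$. Hence $\mu=\tau=0$. \qed

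\begin{thebibliography}{99}

\bibitem{ABDO} A. Andrada, M. L. Barberis, I. G. Dotti and G. P. Ovando, Product structures on four dimensional solvable Lie algebras, \emph{Homology Homotopy Appl.} \textbf{7} (2005), 9--37.

\bibitem{AL} R. M. Arroyo and R. Lafuente, Homogeneous Ricci solitons in low dimensions, \emph{Int. Math. Res. Not.} (2015), 4901--4932.

\bibitem{BC} R. Bakhshandeh-Chamazkoti, Lorentz Ricci solitons of 4-dimensional non-Abelian nilpotent Lie groups, arXiv:2108.11380.

\bibitem{BO} W. Batat and K. Onda, Algebraic Ricci solitons of three-dimensional Lorentzian Lie groups, \emph{J. Geom. Phys.} \textbf{114} (2017), 138--152.

\bibitem{BCGG} M. Brozos-V\'azquez, G. Calvaruso, E. Garc\'ia-R\'io and S. Gavino-Fern\'andez, Three-dimensional Lorentzian homogeneous Ricci solitons, \emph{Israel J. Math.} \textbf{188} (2012), 385--403.

\bibitem{BGG} M. Brozos-V\'azquez, E. Garc\'ia-R\'io and S. Gavino-Fern\'andez, Locally conformally flat Lorentzian gradient Ricci solitons, \emph{J. Geom. Anal.} \textbf{23} (2013), 1196--1212.

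\bibitem{CW} M. Cahen and N. Wallach, Lorentzian symmetric spaces, \emph{Bull. Amer. Math. Soc.} \textbf{76} (1970), 585--591.

\bibitem{Cal} G. Calvaruso, Siklos spacetimes as homogeneous Ricci solitons, \emph{Classical Quantum Gravity} \textbf{36} (2019), 095011.

\bibitem{CF} G. Calvaruso and A. Fino, Four-dimensional pseudo-Riemannian homogeneous Ricci solitons, \emph{Int. J. Geom. Methods Mod. Phys.} \textbf{12} (2015), 1550056.

\bibitem{CPZ} G. Calvaruso, L. Pellegrino and A. Zaeim, Ricci solitons of special Lorentzian Lie groups with a four-dimensional isometry group, arXiv:2511.06923.

\bibitem{CZ1} G. Calvaruso and A. Zaeim, Four-dimensional Lorentzian Lie groups, \emph{Differential Geom. Appl.} \textbf{31} (2013), 496--509.

\bibitem{CZ2} G. Calvaruso and A. Zaeim, A complete classification of Ricci and Yamabe solitons of non-reductive homogeneous 4-spaces, \emph{J. Geom. Phys.} \textbf{80} (2014), 15--25.

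\bibitem{Chern} S.-S. Chern, Pseudo-Riemannian geometry and the Gauss--Bonnet formula, \emph{An. Acad. Brasil. Ci.} \textbf{35} (1963), 17--26.

\bibitem{CR} D. Conti and F. A. Rossi, Indefinite nilsolitons and Einstein solvmanifolds, arXiv:2105.09209.

\bibitem{FGV} M. Ferreiro-Subrido, E. Garc\'ia-R\'io and R. V\'azquez-Lorenzo, Ricci solitons on four-dimensional Lorentzian Lie groups, \emph{Anal. Math. Phys.} \textbf{12} (2022), Paper No. 61.

\bibitem{GRV} E. Garc\'ia-R\'io, R. Rodr\'iguez-Gigirey and R. V\'azquez-Lorenzo, Four-dimensional Lorentzian algebraic Ricci solitons, arXiv:2601.15730.

\bibitem{HPW} C. He, P. Petersen and W. Wylie, Warped product Einstein metrics on homogeneous spaces and homogeneous Ricci solitons, \emph{J. Reine Angew. Math.} \textbf{707} (2015), 217--245.

\bibitem{J1} M. Jablonski, Homogeneous Ricci solitons, \emph{J. Reine Angew. Math.} \textbf{699} (2015), 159--182.

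\bibitem{J2} M. Jablonski, Homogeneous Ricci solitons are algebraic, \emph{Geom. Topol.} \textbf{18} (2014), 2477--2486.

\bibitem{KT} Y. Kondo and H. Tamaru, A classification of left-invariant Lorentzian metrics on some nilpotent Lie groups, \emph{Tohoku Math. J.} \textbf{75} (2023), 89--117.

\bibitem{Lauret} J. Lauret, Ricci soliton homogeneous nilmanifolds, \emph{Math. Ann.} \textbf{319} (2001), 715--733.

\bibitem{Milnor} J. Milnor, Curvatures of left invariant metrics on Lie groups, \emph{Adv. Math.} \textbf{21} (1976), 293--329.

\bibitem{Nomizu} K. Nomizu, On local and global existence of Killing vector fields, \emph{Ann. of Math.} \textbf{72} (1960), 105--120.

\bibitem{SKMHH} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, \emph{Exact solutions of Einstein's field equations}, 2nd ed., Cambridge University Press, 2003.

\bibitem{Wears} T. H. Wears, On Lorentzian Ricci solitons on nilpotent Lie groups, \emph{Math. Nachr.} \textbf{290} (2017), 1381--1405.

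\end{thebibliography}
\end{document}
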